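\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathop{\mathsf E}\nolimits}
\newcommand{\Ent}{\mathop{\mathrm{Ent}}\nolimits}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Expectation Selection with Correlated Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of choosing $k$ of $n$ random variables so as to maximize their expected maximum. Approximation schemes are known for independent variables, while under general dependence the ratio $1-1/e$ cannot be improved. We determine the approximability of the problem when the variables have nonnegative means and their joint law is log-concave, for instance Gaussian with an arbitrary covariance matrix. The greedy algorithm has ratio $1-(1+o(1))/\ln k$. Under any matroid constraint there is a polynomial time approximation scheme, which needs only samples and runs in time $n^{2^{O(1/\eps)}}$. Both results are optimal up to constants, already for centered Gaussians: under the Exponential Time Hypothesis, no polynomial time algorithm has ratio $1-c/\ln k$, and no scheme runs in time $n^{2^{o(1/\eps)}}$. We also approximate the smallest expected minimum of nonnegative log-concave variables within a factor $2.4$.
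\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a random vector. For a nonempty set $S$ of indices, write
\[
M_S=\max_{i\in S}X_i,\qquad f(S)=\E M_S .
\]
In the terminology of Eppstein and Lueker~\cite{EL}, finding a $k$-element set that maximizes $f$ is the \emph{max-max expectation selection problem}. Finding one that minimizes $\E\min_{i\in S}X_i$ is the \emph{min-min} problem. More generally, we may require $S$ to be a base of a matroid of rank $k$, given by an independence oracle. This covers both the subset form and the binary form of selection in~\cite{EL}. We assume that $k\ge2$ and that the matroid has no loops. We write $W$ for the largest value of $f$ on a base. For approximation ratios to make sense we assume
\begin{equation}\label{eq:means}
\E X_i\ge0\quad\hbox{for all }i .
\end{equation}

Eppstein and Lueker take the variables to be independent and discrete. They give a fully polynomial approximation scheme for the min-min problem when the number of values is fixed, and show that otherwise no constant ratio is possible unless $P=NP$. Later work, including~\cite{GGM}, has mostly kept independence. For the max-max problem, Chen et al.~\cite{Chen} gave an approximation scheme. Mehta et al.~\cite{MNPR} and Segev and Singla~\cite{SS} gave efficient schemes, and Liu~\cite{Liu} treats more general constraints and objectives. These schemes rely on the distribution function of a maximum being a product.

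In many applications it is not a product. Servers offering the same file share network links, and one chooses several in part to avoid a common bottleneck. A shopper values similar products similarly. In batch Bayesian optimization the candidate experiments are coordinates of a Gaussian process, and their correlations are central to the model. Under arbitrary dependence $f$ is still monotone and submodular, so the greedy algorithm has ratio $1-1/e$~\cite{NWF}. The problem then includes maximum coverage, so this ratio is optimal~\cite{Feige}. To our knowledge $1-1/e$ was also the best guarantee for correlated Gaussians; see~\cite{WHD}. Recent sparsification theorems~\cite{DNOS,Nad} approximate a Gaussian maximum by a maximum of boundedly many variables. They add constants to those variables, however, so they do not produce a feasible selection.

We replace independence by the assumption that $X$ is \emph{log-concave}: its law has a density, on some affine subspace, whose logarithm is concave. This class contains all Gaussian vectors and the uniform distribution on any convex body. It also contains all affine images of independent exponential, Gumbel, logistic, uniform and normal variables. It therefore includes the utilities of the probit choice model, and of the mixed logit model with normal coefficients. Our algorithms see only independent samples of $X$, on which we count arithmetic at unit cost. They succeed with probability at least $0.99$.

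In Section~\ref{sect:maxmax} we show that the greedy algorithm is within a factor $1-(1+o(1))/\ln k$ of optimal, and we give an approximation scheme for every matroid. Its exponent is exponential in $1/\eps$. In Section~\ref{sect:hard} we show that neither result can be improved beyond constants, assuming the Exponential Time Hypothesis (ETH). In Section~\ref{sect:minmin} we give a constant ratio for the min-min problem.

Three standard facts will be used. First, the marginal value
\[
f(i\mid S)=f(S+i)-f(S)=\E\,(X_i-M_S)^+
\]
does not increase as $S$ grows. Second, by Pr\'ekopa's theorem~\cite{Pre}, if $X$ is log-concave and $F(x,t)\ge0$ is a log-concave function of $(x,t)$, then $\E F(X,t)$ is a log-concave function of $t$. Third, by Borell's lemma~\cite{Bor}, there is a constant $c_0$ such that every log-concave real variable $U\not\equiv0$ has $\E\exp\bigl(|U|/(c_0\E|U|)\bigr)\le2$.

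\section{The max-max problem}\label{sect:maxmax}

We first check that samples suffice. Let $\hat f(S)$ be the average of $M_S$ over the samples.

\begin{lemma}\label{lem:sample}
For $0<\beta\le1$, with $O(n^3/\beta^2)$ samples and with probability at least $0.99$, all nonempty sets $S,T$ satisfy
\[
\bigl|(\hat f(S)-\hat f(T))-(f(S)-f(T))\bigr|\le\beta W .
\]
\end{lemma}

\begin{proof}
If $\{i,j\}$ is independent in the matroid, then
\[
\E|X_i-X_j|=2f(\{i,j\})-\E X_i-\E X_j\le2W .
\]
Since $k\ge2$, two parallel elements both form independent pairs with some third element. Hence $\E|X_i-X_1|\le4W$ for all $i$. If $W=0$ all the variables coincide and there is nothing to prove. Otherwise, since $|M_S-X_1|\le\sum_i|X_i-X_1|$, Borell's lemma and convexity give $\E\exp\bigl(|M_S-X_1|/(4c_0nW)\bigr)\le2$. Apply Bernstein's inequality to $M_S-X_1$, and take a union bound over $S$.
\end{proof}

From now on assume that $W>0$ and that the conclusion of Lemma~\ref{lem:sample} holds. Both algorithms rest on the next lemma. It says that a variable with small marginal value can beat the current maximum only narrowly. Hazard rate arguments of a related kind are used for independent variables in~\cite{MNPR}. Here we apply one to the difference $X_i-M_S$, which is a concave function of $X$ whatever the correlations are.

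\begin{lemma}\label{lem:decay}
Let $S$ be nonempty with $f(S)\le W$. Let $\delta>0$ and $r>1/\delta$, and suppose that $f(i\mid S)\le W/r$. Put $\lambda=(1+\delta)W/\ln(\delta r)$. Then
\begin{align}
\E\,(X_i-M_S-t)^+&\le f(i\mid S)\,e^{-t/\lambda}\qquad(t\ge0),\label{eq:tail}\\
f(i\mid S)&\le\lambda\Pr\{X_i>M_S\}.\label{eq:win}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi(t)=\E\,(X_i-M_S-t)^+$. We may assume $\psi(0)>0$. The function $(x_i-\max_{j\in S}x_j-t)^+$ is the positive part of a concave function of $(x,t)$. So it is log-concave, and by Pr\'ekopa's theorem so is $\psi$. By \eqref{eq:means},
\[
\psi\bigl(-(1+\delta)W\bigr)\ge\E X_i-f(S)+(1+\delta)W\ge\delta W ,
\]
whereas $\psi(0)\le W/r$. The chord of $\ln\psi$ between these two points therefore has slope at most $-1/\lambda$. By concavity the same bound holds for all chords starting at $0$ and going right, which is \eqref{eq:tail}. The right derivative of $\psi$ at $0$ is $-\Pr\{X_i>M_S\}$, so \eqref{eq:win} follows on letting $t$ decrease to $0$.
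\end{proof}

\subsection{The greedy algorithm is asymptotically optimal}

The greedy algorithm starts from any singleton $S_1$. It forms $S_{j+1}$ by adding to $S_j$ the element that increases $\hat f$ most.

\begin{theorem}\label{thm:greedy}
For the problem of choosing $k$ of $n$ jointly log-concave variables with nonnegative means, the greedy algorithm achieves
\[
f(S_k)\ge\Bigl(1-\frac{1+o(1)}{\ln k}\Bigr)W
\]
using polynomially many samples. The term $o(1)$ depends only on $k$.
\end{theorem}

\begin{proof}
Take $\beta=1/k^2$ and let $k$ be large. Put $\Delta_j=\max_if(i\mid S_j)$ and $g_j=W-f(S_j)$. Both sequences are nonincreasing, and
\[
g_j-g_{j+1}\ge\Delta_j-W/k^2 .
\]
Let $r=\lceil k/\ln k\rceil$. The first $r$ additions gain at most $W$ in total, so $\Delta_j\le2W/r$ for $j\ge r$. We may thus apply Lemma~\ref{lem:decay} to these $S_j$, with $r/2$ in place of $r$ and $\delta=1/\ln k$. This gives $\lambda=(1+o(1))W/\ln k$.

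If $g_k\le\lambda$ we are done, so suppose that every $g_j$ exceeds $\lambda$. Let $O$ be an optimal set. For every $t\ge0$,
\[
M_O\le M_{S_j}+t+\sum_{i\in O}(X_i-M_{S_j}-t)^+ .
\]
For $r\le j<k$, taking expectations and using \eqref{eq:tail} gives $g_j\le t+k\Delta_je^{-t/\lambda}$. Set $t=g_j-\lambda$ and $h_j=e^{1-g_j/\lambda}<1$. We get $h_j\Delta_j\ge\lambda/k$. Therefore
\[
h_{j+1}\ge h_j\Bigl(1+\frac{\Delta_j-W/k^2}{\lambda}\Bigr)
\ge h_j+\frac1k-\frac W{\lambda k^2}=h_j+\frac{1-o(1)}k .
\]
Summing over $r\le j<k$ gives $h_k\ge1-o(1)$, that is, $g_k\le(1+o(1))\lambda$.
\end{proof}

\subsection{An approximation scheme for every matroid}

We combine two classical devices, partial enumeration~\cite{Svi} and local search~\cite{FNW}. For a general submodular function, local search guarantees only half of the optimum. Inequality \eqref{eq:win} shows that here its loss is at most $\lambda$.

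\begin{theorem}\label{thm:ptas}
For jointly log-concave variables with nonnegative means, any matroid of rank at least $2$, and any $0<\eps<1$, a base $S$ with $f(S)\ge(1-\eps)W$ can be found in time $n^{2^{O(1/\eps)}}$, using $O(n^5/\eps^2)$ samples.
\end{theorem}

\begin{proof}
Let $r=\lceil2e^{4/\eps}\rceil$, $\beta=\eps/(8n)$ and $T=\lceil8n/\eps\rceil$. If $k\le r+1$, try all bases and return the best according to $\hat f$.

Otherwise, try every independent set $C$ of size $r+1$. Sort the remaining elements $e$ by increasing $\hat f(C+e)$, and try every prefix $P$ of this order for which $C\cup P$ contains a base. Start from any base $S$ with $C\subseteq S\subseteq C\cup P$, and perform $T$ steps of local search among such bases. Each step makes the single exchange that increases $\hat f$ most, if one does. Return the base with the largest $\hat f$ seen in any trial. The running time is as claimed.

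Let $O$ be an optimal base. Consider the trial in which $C$ consists of the first $r+1$ elements of $O$ in greedy order for $f$, and $P$ is the shortest prefix containing $O\setminus C$. For $o\in O\setminus C$, each of the $r$ greedy additions gained at least $f(o\mid C)$. Hence $f(o\mid C)\le W/r$. By the sorting,
\begin{equation}\label{eq:small}
f(e\mid C)\le W/r+\beta W\le2W/r\qquad(e\in P).
\end{equation}

The search increases $\hat f$ by at most $2W$ in total. So it visits a base $S$ at which no permitted exchange increases $\hat f$ by more than $2W/T$. At this base, no permitted exchange increases $f$ by more than $\xi=2W/T+\beta W$.

By Brualdi's exchange theorem~\cite{Bru}, there is a bijection $o\mapsto s(o)$ from $O\setminus S$ to $S\setminus O$ such that every $S-s(o)+o$ is a base. These exchanges are permitted, since $C\subseteq O\subseteq C\cup P$. Writing $s=s(o)$, we have
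\[
f(o\mid S)\le f(o\mid S-s)\le f(s\mid S-s)+\xi .
\]
For $s\in S\setminus C$ we have $f(s\mid S-s)\le f(s\mid C)\le2W/r$ by \eqref{eq:small}. So Lemma~\ref{lem:decay} applies with $\delta=1$ and $\lambda=2W/\ln(r/2)\le\eps W/2$. Therefore
\[
W-f(S)\le\sum_{o\in O\setminus S}f(o\mid S)
\le k\xi+\lambda\sum_{s\in S\setminus C}\Pr\{X_s>M_{S-s}\}\le k\xi+\lambda ,
\]
because the events in the last sum are disjoint. The base returned is worse than $S$ by at most $\beta W$. Finally, $k\xi+\lambda+\beta W\le\eps W$.
\end{proof}

If \eqref{eq:means} fails, adding a constant to all the variables shows that the error is at most $\eps(W-\min_i\E X_i)$.

\section{Hardness of approximation}\label{sect:hard}

For independent variables there are schemes whose exponent does not depend on $\eps$~\cite{MNPR,SS}. One might expect the exponent in Theorem~\ref{thm:ptas} to be an artifact of the proof, but it is not.

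\begin{theorem}\label{thm:hard}
Assume ETH. There is a constant $c>0$ such that no algorithm running in time $n^{O(k^c)}$ finds, for all large $k$, a $k$-element set of value at least $(1-c/\ln k)W$. This holds even if $X$ is a centered Gaussian vector with equal variances, given by an integer covariance matrix. In particular, no approximation scheme runs in time $n^{2^{o(1/\eps)}}$.
\end{theorem}

The last sentence follows on taking $\eps=c/\ln k$. The reduction is deterministic, so randomized ETH excludes randomized algorithms in the same way.

We first encode a formula as a labeling problem on a graph. We then create one Gaussian variable for each vertex and label, in such a way that only adjacent vertices compete significantly for the maximum. Inconsistent labels make neighbors slightly more correlated. This lowers the expected maximum by an additive constant, while the optimum is $\Theta(\log k)$.

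\subsection{A labeling problem}

We start from Dinur's PCP theorem with nearly linear size~\cite{Din}, combined with degree reduction~\cite{PY} and sparsification~\cite{IPZ}. Together they give constants $\kappa>0$ and $d_0$ with the following property. Consider 3-CNF formulas with $N$ clauses, in which every variable occurs in at least one and at most $d_0$ clauses. Under ETH, no algorithm with running time $2^{O(N^{0.99})}$ distinguishes satisfiable formulas from those in which every assignment violates at least $\kappa N$ clauses. Fix a formula of one of these two kinds, with $N$ large.

Let $q=2^\ell$ be the least power of two with $q\ge3N$. Number the clauses by elements of $\mathbb F_q$, and do the same for the variables. Let $p=2^{-\lfloor\ell/10\rfloor}=\Theta(N^{-1/10})$, and fix $P\subseteq\mathbb F_q$ of size $pq$. A seed $(c_1,c_2)\in\mathbb F_q^2$ defines the set $R=\{i:c_1i+c_2\in P\}$ if $c_1\ne0$, and $R=\emptyset$ otherwise. For a random seed with $c_1\ne0$, the events $i\in R$ have probability $p$ and are pairwise negatively correlated. By Chebyshev's inequality, every nonempty $D\subseteq\mathbb F_q$ satisfies
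\begin{equation}\label{eq:hit}
\Pr\{|R\cap D|<p|D|/2\}\le\frac4{p|D|}+\frac1q\le\frac5{p|D|}.
\end{equation}

Let $h\ge3$ be least such that $h\,16^h\ge2\ell$, and put $B=16^h$. Then $hB=\Theta(\log N)$ and $B=o(\log N)$. Let $H$ be a simple 4-regular bipartite graph with $2^h=B^{1/4}$ vertices and second eigenvalue at most $2\sqrt3$. Such a graph exists as an iterated 2-lift of $K_{4,4}$~\cite{MSS}, and it is small enough to find by exhaustive search. The eigenvalue bound implies that each vertex set $A$ has at least $|A|(|H|-|A|)/(2|H|)$ edges leaving it.

Let $\Omega=H^B$, a set of $2^{hB}\ge q^2$ tuples. Map $\Omega$ evenly onto the seeds, so that each $x\in\Omega$ has a set $R_x$. A \emph{left answer} for $x$ is an assignment to the variables of the clauses in $R_x$ that satisfies those clauses. We may assume that one exists for every $x$, since otherwise the formula is seen to be unsatisfiable. A \emph{right answer} for $y\in\Omega$ is any assignment to the variables in $R_y$. Two answers are \emph{compatible} if they agree on their common variables. Each $x$ or $y$ has at most $2^{O(N^{0.9})}$ answers.

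This is a derandomized form of the birthday repetition game of~\cite{AIM}. The proof of the next lemma is in the spirit of the agreement arguments of~\cite{DM}.

\begin{lemma}\label{lem:game}
Suppose the formula is unsatisfiable. Choose a left answer $a_x$ for each $x$ and a right answer $b_y$ for each $y$. Then the fraction $\rho$ of pairs $(x,y)$ with compatible answers is $O(N^{-1/8})$.
\end{lemma}

\begin{proof}
Write $x\sim y$ if $a_x$ and $b_y$ are compatible. Let $x,x',y,y'$ be independent and uniform in $\Omega$. For a variable $v$ and a bit $e$, let
\[
w_x(v,e)=\Pr\nolimits_y\{x\sim y,\ v\in R_y,\ b_y(v)=e\}.
\]
Let $D(y,y')$ be the set of common variables on which $b_y$ and $b_{y'}$ disagree. At least $|D(y,y')|/3$ clauses mention these variables. If $x\sim y$ and $x\sim y'$, then $R_x$ contains none of those clauses. So \eqref{eq:hit} gives
\[
\E_x\sum_v2w_x(v,0)w_x(v,1)=\E\bigl[\mathbf 1\{x\sim y,\ x\sim y'\}\,|D(y,y')|\bigr]\le15/p .
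\]
Let $\sigma_x$ assign to each variable $v$ a bit that maximizes $w_x(v,\cdot)$. Let $d(x,y)$ count the variables in $R_y$ on which $b_y$ differs from $\sigma_x$. Bounding a minimum by a geometric mean and applying Cauchy--Schwarz,
\begin{equation}\label{eq:dxy}
\E\bigl[\mathbf 1\{x\sim y\}\,d(x,y)\bigr]=\E_x\sum_v\min_ew_x(v,e)=O\bigl(\sqrt{N/p}\bigr).
\end{equation}

On the other hand, $\sigma_x$ violates at least $\kappa N$ clauses. Apply \eqref{eq:hit} twice, first to $x'$ and then to $y$. Except with probability $O(1/(p^2N))$, both of the following hold.
\begin{itemize}
\item The set $R_{x'}$ contains at least $\kappa pN/2$ violated clauses. Hence $a_{x'}$ differs from $\sigma_x$ on at least $\kappa pN/(2d_0)$ variables.
\item The set $R_y$ contains at least $\kappa p^2N/(4d_0)$ of these variables.
\end{itemize}
If in addition $x'\sim y$, then $d(x,y)\ge\kappa p^2N/(4d_0)$. By Cauchy--Schwarz, $\Pr\{x\sim y,\ x'\sim y\}\ge\rho^2$. Comparison with \eqref{eq:dxy} gives $\rho^2=O(N^{-1/2}p^{-5/2})=O(N^{-1/4})$.
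\end{proof}

Let $\Gamma$ be the Cartesian product of $2B$ copies of $H$. Its vertices are the pairs $u=(x,y)\in\Omega^2$. Two vertices are adjacent if they differ in one of their $2B$ coordinates and are adjacent in $H$ there. The graph is bipartite, has degree $8B$, and has $m=|\Omega|^2$ vertices.

A \emph{label} for $(x,y)$ is a compatible pair $(a,b)$ of a left answer for $x$ and a right answer for $y$. Every vertex has at least one label. A \emph{labeling} chooses one label for every vertex. An edge that changes $y$ is \emph{good} if its ends have the same $a$. An edge that changes $x$ is good if its ends have the same $b$. All other edges are \emph{bad}.

\begin{lemma}\label{lem:label}
There is a constant $\delta_0>0$ with the following property. If the formula is satisfiable, some labeling has no bad edge. Otherwise, in every labeling at least a fraction $\delta_0$ of the edges are bad.
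\end{lemma}

\begin{proof}
Restrictions of a satisfying assignment give the first claim. For the second, take a labeling with a fraction $\delta$ of bad edges. View its labels $(a,b)$ as random variables determined by a uniform vertex $(x,y)$, and let $\Ent$ denote entropy in bits.

Fix $x$ and all coordinates of $y$ but one. This leaves a copy of $H$, in which a fraction $\nu$ of the $2|H|$ edges are bad. Apply the expansion of $H$ to each set on which $a$ takes a given value. It follows that two random vertices of the copy have different values of $a$ with probability at most $8\nu$. So one value occupies at least a fraction $1-8\nu$ of the copy, and the entropy of $a$ on the copy is at most $1+8\nu h$. The same holds for $b$ with the roles of $x$ and $y$ reversed.

If $A$ is a function of independent variables $U_1,\dots,U_B$, and $U_{-j}$ denotes all of them but $U_j$, then
\[
\Ent(A)=\sum_jI(A;U_j\mid U_{<j})\le\sum_jI(A;U_j\mid U_{-j})=\sum_j\Ent(A\mid U_{-j}).
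\]
Hence $\Ent(a\mid x)+\Ent(b\mid y)\le2B(1+8\delta h)$.

Now draw each $a_x$ from the conditional law of $a$ given $x$, and each $b_y$ from that of $b$ given $y$, all independently. The answers for $(x,y)$ are compatible whenever they form its label. By Jensen's inequality, the expected fraction of such pairs is at least $2^{-\Ent(a\mid x)-\Ent(b\mid y)}$. Lemma~\ref{lem:game} then gives
\[
2B+16\delta hB\ge\tfrac18\log_2N-O(1).
\]
Since $B=o(\log N)$ and $hB=O(\log N)$, this bounds $\delta$ below by a constant.
\end{proof}

\subsection{One block of Gaussian variables}

The construction has a small constant $\eta_0$ and a large integer constant $C$, both fixed at the end. The constants implied in the error terms $O(\eta)$, $O(\eta^2)$ and $O(1/C)$ below are absolute. Terms $o(1)$ tend to zero as $N\to\infty$ with $\eta_0$ and $C$ fixed.

Let $\bar\Phi$ be the standard normal tail function. For a positive integer $s$, put
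\[
\pi_{\rm good}=\bar\Phi\bigl(\tfrac12\sqrt{6s+6}\bigr),\qquad
\pi_{\rm bad}=\bar\Phi\bigl(\tfrac12\sqrt{6s+4}\bigr),\qquad
\eta=8B\,\pi_{\rm good}.
\]
We have $\pi_{\rm good}=\Theta(e^{-3s/4}/\sqrt s)$. For large $s$, increasing $s$ by one divides $\pi_{\rm good}$ by less than $3$. So we can choose $s=\Theta(\log B)$ with $\eta_0/4\le\eta\le\eta_0$. Since $\pi_{\rm bad}/\pi_{\rm good}\to e^{1/4}$, we then have
\begin{equation}\label{eq:pi}
\tfrac54\pi_{\rm good}\le\pi_{\rm bad}\le2\pi_{\rm good},\qquad
B^{5/4}e^{-s}=o(1),\qquad Be^{-9s/8}=o(1).
\end{equation}

Take the following independent centered normal variables:
\begin{itemize}
\item $g_{j,e}$ of variance $s$, for each $j\le2B$ and each edge $e$ of $H$;
\item $z_{x,a}$ of variance $1$, for each $x$ and each left answer $a$ for $x$;
\item $z'_{y,b}$ of variance $1$, for each $y$ and each right answer $b$ for $y$.
\end{itemize}
Let $\chi(u)=\pm1$ indicate the side of $u$ in the bipartition of $\Gamma$. An \emph{item} $i$ is a vertex $u=(x,y)$ together with a label $(a,b)$ for it. Define
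\[
F(u)=\sum_{j=1}^{2B}\sum_{e\ni u_j}g_{j,e},\qquad
Z_i=\chi(u)\,(z_{x,a}+z'_{y,b}),\qquad Y_i=F(u)+Z_i .
\]
Every $Y_i$ has variance $L=8Bs+2=\Theta(\log N)$. Distinct items almost surely have distinct values.

We measure a set $S$ of items by
\[
\theta(S)=e^{-L/2}\E\max_{i\in S}e^{Y_i},\qquad\theta(\emptyset)=0 .
\]
This is the extremal coefficient of the H\"usler--Reiss model~\cite{HR}, and we compute it by the usual change of measure. Let $P_i$ be the probability measure with density $e^{Y_i-L/2}$. Say that $j$ \emph{beats} $i$ if $Y_j>Y_i$. Then
\begin{equation}\label{eq:theta}
\theta(S)=\sum_{i\in S}\bigl(1-P_i\{\hbox{some item of $S$ beats $i$}\}\bigr).
\end{equation}
Under $P_i$ the underlying normal variables remain independent and keep their variances; only their means shift. If $Y_j-Y_i$ has variance $D^2$, then its mean under $P_i$ is $-D^2/2$. So $j$ beats $i$ with probability $\bar\Phi(D/2)$. The same relation between mean and variance holds separately for the $F$ part and the $Z$ part of $Y_j-Y_i$.

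Suppose $i$ and $j$ lie at adjacent vertices. The $F$ part has variance $6s$. The signs $\chi$ are opposite, so the $Z$ part has variance $6$ if the edge is good and $4$ if it is bad. Thus $j$ beats $i$ with probability $\pi_{\rm good}$ or $\pi_{\rm bad}$, respectively. The next lemma shows that these events account for essentially all of the competition.

\begin{lemma}\label{lem:beat}
Let $S$ contain at most one item at each vertex, and identify items of $S$ with their vertices. For $u\in S$, let $\omega(u)$ be the sum of $P_u\{v\hbox{ beats }u\}$ over the neighbors $v\in S$ of $u$. Then
\[
P_u\{\hbox{some item of $S$ beats $u$}\}\ge\omega(u)-O(\eta^2)-o(1).
\]
If $S$ has an item at every vertex, this probability is also at most $\omega(u)+O(\eta^2)+o(1)$.
\end{lemma}

\begin{proof}
Work under $P_u$. Put $\xi_v=F(v)-F(u)$ and $\zeta_v=Z_v-Z_u$. The $\xi$'s are independent of the $\zeta$'s. Each $\zeta_v$ is normal, with variance at most $8$ and mean in $[-4,0]$.

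Call $v$ a \emph{step} if it differs from $u$ in exactly one coordinate. A step is \emph{short} if it is adjacent to $u$, and \emph{long} otherwise. The variance of $\xi_v$ is $6s$ for a short step and $8s$ for a long one. Steps in different coordinates have independent $\xi$'s.

Let $\phi_v$ be the density of $\xi_v$ at $0$. Since the mean of $\xi_v$ is minus half its variance, its density at any $t$ is at most $\phi_ve^{-t/2}$. For each of the $8B$ short steps, $\phi_v=O(\pi_{\rm good})$. There are at most $2B^{5/4}$ long steps, and for them $\phi_v\le e^{-s}$. By \eqref{eq:pi}, the sum $\Lambda$ of $\phi_v$ over all steps is $O(\eta)$.

For the lower bound, by inclusion-exclusion it suffices to sum the probability that $v$ and $w$ both beat $u$, over pairs of distinct short steps. Suppose first that they change different coordinates. Given the $\zeta$'s, the two events are independent, with probabilities at most $2\phi_ve^{\zeta_v/2}$ and $2\phi_we^{\zeta_w/2}$. These pairs therefore contribute $O(\Lambda^2)=O(\eta^2)$.

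Suppose next that they change the same coordinate. The two new values of that coordinate are nonadjacent, since $H$ is bipartite. So $\xi_v+\xi_w$ has mean $-6s$ and variance $16s$. Both steps beat $u$ only if $\xi_v+\xi_w+\zeta_v+\zeta_w>0$, which has probability $O(e^{-9s/8})$. There are $O(B)$ such pairs, and by \eqref{eq:pi} they contribute $o(1)$.

For the upper bound, the short steps contribute at most $\omega(u)$. A long step beats $u$ with probability at most $\bar\Phi(\sqrt{2s})\le e^{-s}$, so the long steps contribute $o(1)$. It remains to consider a vertex $v$ that differs from $u$ in $r\ge2$ coordinates and beats $u$ although no step does.

Let $v_1,\dots,v_r$ be the steps that make the $r$ changes separately, so that $\xi_v=\sum_j\xi_{v_j}$. The event in question requires
\[
\xi_{v_j}\le-\zeta_{v_j}\quad(1\le j\le r),\qquad\sum_j\xi_{v_j}>-\zeta_v .
\]
Given the $\zeta$'s, these inequalities describe a simplex of volume $(w^+)^r/r!$, where $w=\zeta_v-\sum_j\zeta_{v_j}$. This volume is at most $r^re^{w/r}$. On the simplex, the joint density of the $\xi_{v_j}$ is at most $e^{\zeta_v/2}\prod_j\phi_{v_j}$.

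The variable $\zeta_v/2+w/r$ is a linear combination of $\zeta$'s whose coefficients have absolute sum at most $2$. Its exponential therefore has bounded expectation, and the event has probability $O(r^r\prod_j\phi_{v_j})$. Summing over $v$ gives
\[
O\Bigl(\sum_{r\ge2}r^r\Lambda^r/r!\Bigr)=O\Bigl(\sum_{r\ge2}(e\Lambda)^r\Bigr)=O(\eta^2),
\]
provided $\eta_0$ is small enough.
\end{proof}

If the formula is satisfiable, let $S^*$ be the set of items of a labeling with no bad edge. Then $\omega(u)=\eta$ for all $u$, and so
\begin{equation}\label{eq:yes}
\theta(S^*)\ge m\bigl(1-\eta-O(\eta^2)-o(1)\bigr).
\end{equation}

An arbitrary set $S$ of items may use some vertices many times and miss others. To \emph{decode} $S$, keep one item at each vertex that $S$ uses, and label the other vertices arbitrarily.

\begin{lemma}\label{lem:no}
If at least a fraction $\delta_0$ of the edges are bad in the labeling decoded from $S$, then
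\[
\theta(S)\le0.7|S|+m\bigl(0.3-\eta-\delta_0\eta/4+O(\eta^2)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose $S$ uses $m'$ vertices. Let $j$ be a discarded item and $i$ the item kept at the same vertex. The variance $D^2$ of $Y_j-Y_i$ is at most $4$. Hence $j$ adds to $\theta$ at most
\[
e^{-L/2}\E\,(e^{Y_j}-e^{Y_i})^+=P_j\{Y_j>Y_i\}-P_i\{Y_j>Y_i\}=1-2\bar\Phi(D/2)<0.7 .
\]
For the complete labeling, \eqref{eq:pi} gives $\sum_u\omega(u)\ge m\eta(1+\delta_0/4)$. Deleting a vertex lowers this sum by at most $16B\pi_{\rm bad}\le4\eta$. By \eqref{eq:theta} and Lemma~\ref{lem:beat},
\[
\theta(S)\le0.7(|S|-m')+m'-m\eta(1+\delta_0/4)+4\eta(m-m')+m\bigl(O(\eta^2)+o(1)\bigr).
\]
For small $\eta_0$ the right side increases with $m'$, so we may replace $m'$ by $m$.
\end{proof}

\subsection{Many blocks}

It remains to turn a multiplicative gap in $\theta$ into an additive gap in an expected maximum.

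\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Put $V=CL$. Take $Q$ independent copies of the block. To all variables of each copy add a common centered normal variable of variance $V$, chosen independently for each copy. The resulting variables form the vector $X$.

Set $k=Qm$, choosing $Q$ so that $\ln k=(V+L)/2+O(1)$. This is possible because $\ln m=\frac12B\ln B<L/2$. Thus $k=N^{\Theta(1)}$ and $n\le k\,2^{O(N^{0.9})}$. All covariances are integers, and all variances equal $V+L$.

Let $G$ be a centered normal variable of variance $V$, and put $K=e^{V/2}/\sqrt{2\pi V}$. For $t=V+\tau$ with $|\tau|\le V^{2/3}$, the usual normal tail estimate gives
\begin{equation}\label{eq:G}
\Pr\{G\ge t\}=(1+o(1))\,Ke^{-t}e^{-\tau^2/(2V)} .
\end{equation}
Moreover, uniformly over all real $t$,
\begin{equation}\label{eq:gumbel}
-\ln\Pr\{G<t\}\le(1+o(1))\,Ke^{-t}.
\end{equation}
For $|\tau|\le V^{2/3}$ this follows from \eqref{eq:G}. For other $t\ge0$, the left side is at most $e^{-t^2/(2V)}=e^{V/2-t-\tau^2/(2V)}=o(Ke^{-t})$. For $t<0$ it is $O(1+t^2)=o(Ke^{-t})$.

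A Gumbel variable with location $\mu$ has distribution function $\exp(-e^{\mu-t})$ and mean $\mu+\gamma$, where $\gamma$ is Euler's constant. The maximum of independent Gumbel variables with locations $\mu_j$ is Gumbel with location $\ln\sum_je^{\mu_j}$. Put
\[
t_0=\ln K+L/2+\ln k=V+L+O(\ln V).
\]

First let $S$ be a $k$-element set, with parts $S_1,\dots,S_Q$ in the blocks. Suppose that every part decodes to a labeling with at least a fraction $\delta_0$ of bad edges. By \eqref{eq:gumbel}, $G$ is stochastically dominated by a Gumbel variable with location $\ln K+o(1)$. Replace each copy of $G$ by such a variable, condition on the $Y$'s, and then apply Jensen's inequality. This gives
\[
f(S)\le\gamma+\ln K+L/2+\ln\sum_j\theta(S_j)+o(1).
\]
Summing Lemma~\ref{lem:no} over the blocks, we conclude that
\begin{equation}\label{eq:fno}
f(S)\le t_0+\gamma-\eta-\delta_0\eta/4+O(\eta^2)+o(1).
\end{equation}

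Now suppose the formula is satisfiable. Select $S^*$ in every block, and let $M$ be the maximum of the selected variables. Fix $t$ in the interval $J=[t_0-\ln V,\ t_0+\ln V]$. For $u\in S^*$ put $\tau_u=t-V-Y_u$. By \eqref{eq:G},
\[
\Pr\{G+Y_u\ge t\mid Y\}\ge(1-o(1))\,Ke^{Y_u-t}\bigl(1-\tau_u^2/(2V)\bigr).
\]
This holds also when $|\tau_u|>V^{2/3}$, since the right side is then negative. Under $P_u$, the variable $Y_u$ has mean $L$ and variance $L$. So $\tau_u^2/(2V)$ has expectation $1/(2C)+o(1)$ under $P_u$.

Split according to which item $u$ is largest in its block. We find that a given block reaches $t$ with probability at least
\[
(1-o(1))\,Ke^{L/2-t}\Bigl(\theta(S^*)-m\bigl(1/(2C)+o(1)\bigr)\Bigr).
\]
The blocks are independent, so by \eqref{eq:yes},
\[
\Pr\{M<t\}\le\exp(-e^{t_1-t})\quad(t\in J),\qquad t_1=t_0-\eta-O(\eta^2)-O(1/C)-o(1).
\]
Hence $M$ clipped to $J$ dominates a Gumbel variable with location $t_1$ clipped to $J$. The latter has mean $t_1+\gamma-o(1)$.

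Clipping raises $\E M$ by at most $\E\,(t_0-\ln V-M)^+$. The event $M<t_0-\ln V$ has probability $e^{-\Omega(V)}$, and $M$ is at least any one selected variable. By Cauchy--Schwarz this expectation is $O(V)e^{-\Omega(V)}=o(1)$. Therefore
\begin{equation}\label{eq:fyes}
W\ge t_0+\gamma-\eta-O(\eta^2)-O(1/C)-o(1).
\end{equation}

Fix $\eta_0$ small enough, and then $C$ large enough, that for large $N$ the bound \eqref{eq:fyes} exceeds the bound \eqref{eq:fno} by at least $\delta_0\eta/8\ge\delta_0\eta_0/32$. A maximum of $k$ centered normal variables of variance $V+L$ has mean at most $\sqrt{2(V+L)\ln k}$, so $W=O(\ln k)$. For a small enough constant $c$, a set of value at least $(1-c/\ln k)W$ is thus less than $\delta_0\eta_0/32$ below the optimum.

Suppose an algorithm finds such a set, and decode each of its parts. If the formula is satisfiable, the set violates \eqref{eq:fno}. So some decoded labeling has a fraction of bad edges smaller than $\delta_0$. If the formula is unsatisfiable, Lemma~\ref{lem:label} shows that no labeling does. We can therefore decide which case holds.

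Finally, decrease $c$ so that $k^c\le N^{0.05}$. An algorithm running in time $n^{O(k^c)}$ then decides the formula in time $2^{O(N^{0.95})}$, contradicting ETH.
\end{proof}

\section{The min-min problem}\label{sect:minmin}

For general independent variables, the min-min problem has no constant approximation ratio unless $P=NP$~\cite{EL}. Log-concavity removes this obstacle, even in the presence of correlations.

\begin{theorem}\label{thm:minmin}
Let $X$ be log-concave and nonnegative. For any matroid, the min-min problem can be approximated from samples within a factor $\frac{e-1}{e-2}+\eps$, in time polynomial in $n$ and $1/\eps$. Here $\frac{e-1}{e-2}=2.392\ldots$
\end{theorem}

\begin{proof}
Let $T_S=\min_{i\in S}X_i$ and $\mu(S)=\E T_S$, and let $\mu^*$ be the optimum. If some $X_i$ is identically zero, a single sample reveals this almost surely, and any base containing $i$ is optimal. So assume otherwise, and let $\eps\le1$. For $\tau>0$, the function
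\[
g_\tau(S)=\E\,(\tau-T_S)^+=\E\max_{i\in S}(\tau-X_i)^+
\]
is monotone and submodular. An optimal base has $g_\tau\ge\tau-\mu^*$.

We use a classical comparison with the exponential law~\cite{BP}. By Pr\'ekopa's theorem, $\Pr\{T_S\ge t\}$ is log-concave in $t$, and it equals $1$ at $t=0$. So on $[0,\infty)$ the difference $\Pr\{T_S\ge t\}-e^{-t/\mu(S)}$ is nonnegative up to some point and nonpositive afterwards. Its total integral is zero, so its integral over $[0,\tau]$ is nonnegative. That is,
\begin{equation}\label{eq:ifr}
g_\tau(S)\le\tau-\mu(S)\bigl(1-e^{-\tau/\mu(S)}\bigr).
\end{equation}
The right side decreases strictly with $\mu(S)$ and equals $\tau/e$ when $\mu(S)=\tau$. Thus $g_\tau(S)\ge\tau/e$ implies $\mu(S)\le\tau$.

If $\tau\ge(\frac{e-1}{e-2}+\frac\eps2)\mu^*$, then $(1-1/e)(\tau-\mu^*)\ge(1/e+4\beta)\tau$ for some $\beta=\Theta(\eps)$. By Hoeffding's inequality, polynomially many samples estimate all values of $g_\tau$ within $\beta\tau$. The empirical function is also monotone and submodular. The algorithm of C\u alinescu et al.~\cite{CCPV}, repeated polynomially often, maximizes it over bases within a factor $1-1/e-\beta$ with high probability.

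Accept the resulting base if its empirical value is at least $(1/e+\beta)\tau$. An accepted base has $\mu(S)\le\tau$, and a base is accepted whenever $\tau$ is as large as above. It therefore suffices to try a geometric sequence of values of $\tau$ with ratio $1+\eps/10$, and to return the base for the least accepted value.

To bound the range of $\tau$, let $\mu_0=\min_i\E X_i$. By Borell's lemma, samples determine $\mu_0$ within a factor of two. Clearly $\mu^*\le\mu_0$. By \eqref{eq:ifr}, $g_\tau(\{i\})\le\tau^2/(2\mu_0)$ for every $i$, and hence $\tau-\mu^*\le n\tau^2/(2\mu_0)$. Taking $\tau=\mu_0/n$ gives $\mu^*\ge\mu_0/(2n)$. So $O(\eps^{-1}\log n)$ values of $\tau$ are enough.
\end{proof}

We do not know whether this problem has an approximation scheme. The max-min and min-max problems for log-concave vectors also remain open.

\begin{thebibliography}{99}\small

\bibitem{AIM} S. Aaronson, R. Impagliazzo, and D. Moshkovitz. AM with multiple Merlins. In \emph{Proc. CCC}, 2014.

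\bibitem{BP} R. E. Barlow and F. Proschan. \emph{Mathematical Theory of Reliability}. Wiley, 1965.

\bibitem{Bor} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 1974.

\bibitem{Bru} R. A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.} 1, 1969.

\bibitem{CCPV} G. C\u alinescu, C. Chekuri, M. P\'al, and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{Chen} W. Chen, W. Hu, F. Li, J. Li, Y. Liu, and P. Lu. Combinatorial multi-armed bandit with general reward functions. In \emph{Proc. NIPS}, 2016.

\bibitem{DNOS} A. De, S. Nadimpalli, R. O'Donnell, and R. A. Servedio. Sparsifying suprema of Gaussian processes. arXiv:2411.14664.

\bibitem{Din} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54, 2007.

\bibitem{DM} I. Dinur and P. Manurangsi. ETH-hardness of approximating 2-CSPs and directed Steiner network. In \emph{Proc. ITCS}, 2018.

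\bibitem{EL} D. Eppstein and G. S. Lueker. The minimum expectation selection problem. arXiv:cs/0110011, 2001.

\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem{FNW} M. L. Fisher, G. L. Nemhauser, and L. A. Wolsey. An analysis of approximations for maximizing submodular set functions II. \emph{Math. Programming Study} 8, 1978.

\bibitem{GGM} A. Goel, S. Guha, and K. Munagala. How to probe for an extreme value. \emph{ACM Trans. Algorithms} 7, 2010.

\bibitem{HR} J. H\"usler and R.-D. Reiss. Maxima of normal random vectors: between independence and complete dependence. \emph{Statist. Probab. Lett.} 7, 1989.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{Liu} Y. Liu. A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints. arXiv:2609.03685, 2026.

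\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava. Interlacing families I: bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015.

\bibitem{MNPR} A. Mehta, U. Nadav, A. Psomas, and A. Rubinstein. Hitting the high notes: subset selection for maximizing expected order statistics. In \emph{Proc. NeurIPS}, 2020. arXiv:2012.07935.

\bibitem{Nad} S. Nadimpalli. Optimal sparsification of Gaussian processes. arXiv:2606.19763, 2026.

\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Programming} 14, 1978.

\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.

\bibitem{Pre} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\bibitem{SS} D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and prophet problems. In \emph{Proc. EC}, 2021.

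\bibitem{Svi} M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.} 32, 2004.

\bibitem{WHD} J. T. Wilson, F. Hutter, and M. P. Deisenroth. Maximizing acquisition functions for Bayesian optimization. In \emph{Proc. NeurIPS}, 2018. arXiv:1805.10196.

\end{thebibliography}

\end{document}
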